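\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\matc}{\mathcal{C}}
\newcommand{\matb}{\mathcal{B}}
\newcommand{\matf}{\mathcal{F}}
\newcommand{\eqdef}{\stackrel{\triangle}{=}}

\begin{document}
\sloppy

\title[Codes on cycles beyond linear programming]{A sphere-packing bound beyond linear programming for codes on cycles and other graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider codes over the vertices of a graph in which two codewords that are equal or adjacent in every position must differ in more than a fraction $\delta$ of the positions. For a cycle of odd length $q$, Dalai and Polyanskiy bounded the rate of such codes by treating the cycle as a Hamming space with $q/\theta$ letters, where $\theta$ is the Lov\'asz number. We show that, as $\delta\to0$, the sphere-packing bound holds up to $o(\delta)$ with the larger alphabet size $q/\alpha$, where $\alpha$ is the independence number. For the pentagon this replaces $\sqrt5$ by $5/2$. For every odd $q\ge5$ and all sufficiently small $\delta$, the new bound is strictly below the optimum of Delsarte's linear program.

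The bound extends to every graph, with no symmetry assumption, and its alphabet size is always that of a Gilbert--Varshamov bound for the same graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with at least one edge on a set $V$ of $q$ vertices. For $u,v\in V$, let $d(u,v)$ be $0$ if $u=v$, $1$ if $u\sim v$, and $\infty$ otherwise. The distance between two words of $V^n$ is the sum of the distances between their letters. We study
\[
R^*(G,\delta)\eqdef\limsup_{n\to\infty}\frac1n\log\max\{|\matc|:\ \matc\subseteq V^n,\ d_{\min}(\matc)>\delta n\}.
\]
At $\delta=1$ this is the Shannon capacity of $G$, and for the clique $K_q$ it is the rate-distance function of the Hamming space. Logarithms are natural, and for real $Q>1$ we write
\[
H_Q(x)\eqdef x\log(Q-1)-x\log x-(1-x)\log(1-x).
\]

The following is known for the odd cycle $C_q$.
\begin{enumerate}
\item The main theorem of Dalai and Polyanskiy \cite{DP} is
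\begin{equation}\label{eq:DP}
R^*(C_q,\delta)\le\log\frac q{q'}+R_{LP1}(q',\delta),\qquad q'=\frac q{\theta_L(C_q)}=1+\frac1{\cos(\pi/q)}.
\end{equation}
Here $\theta_L$ is the Lov\'asz function \cite{Lovasz} and $R_{LP1}$ is the first linear programming bound of \cite{MRRW}, evaluated at a non-integer alphabet size. Cullina, Dalai and Polyanskiy \cite{CDP} extended \eqref{eq:DP} to graphs that are both vertex- and edge-transitive.
\item For small $\delta$ one does better with the reduction \cite[Prop.~2]{DP}
\begin{equation}\label{eq:binary}
R^*(C_q,\delta)\le\log(q/2)+R^*(K_2,\delta);
\end{equation}
see also the Elias-type bound of \cite{Dalai}. The binary bounds of \cite{MRRW} were recently improved in \cite{OpenAI,AG}, and Salmon \cite{Salmon} found the exact rate of the binary Delsarte program. It is asked in \cite{DP} whether Aaltonen's second linear programming bound \cite{Aaltonen} can be used with the alphabet size $q'$.
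\item In the other direction, every vertex-transitive graph satisfies
\begin{equation}\label{eq:CDP}
R^*(G,\delta)\ge\log q-H_{q/\alpha}(\delta),\qquad \delta\le1-\alpha/q,
\end{equation}
where $\alpha$ is its independence number \cite{CDP}.
\end{enumerate}

Thus the upper and lower bounds use different alphabet sizes, $q/\theta_L$ and $q/\alpha$. We prove that at small distances the upper bound also holds with $q/\alpha$. For odd cycles, as $\delta\to0$,
\begin{equation}\label{eq:cycle}
R^*(C_q,\delta)\le\log q-H_{q^*}(\delta/2)+o(\delta),\qquad q^*=\frac{2q}{q-1}.
\end{equation}
We also prove that no assignment in the linear program behind \eqref{eq:DP} gives a bound below
\begin{equation}\label{eq:barrier}
\log q-H_{q'}(\delta/2)-O(\delta^{6/5}).
\end{equation}
For $q\ge5$ we have $q^*>q'$. So, for all sufficiently small $\delta$, the bound \eqref{eq:cycle} improves on \eqref{eq:DP}, on every linear programming refinement of it, and on \eqref{eq:binary} combined with \cite{Salmon}.

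The proof uses no symmetry. For $I\subseteq V$, let $N(I)$ be the set of vertices with a neighbor in $I$. Put $q^*(G)\eqdef1+\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma\eqdef\max\Big\{\frac1q\sum_{v\in V}\beta(v):\ \beta\ge0,\ \sum_{v\in I}\beta(v)\le|N(I)|\text{ for all independent }I\Big\}.
\end{equation}
This is an averaged variant of the fractional local chromatic number of \cite{KPS}, and $q^*=q/\alpha$ for vertex-transitive graphs. For every graph we show that, as $\delta\to0$,
\begin{equation}\label{eq:main}
\log q-H_{q^*}(\delta)\le R^*(G,\delta)\le\log q-H_{q^*}(\delta/2)+o(\delta).
\end{equation}
These are the Gilbert--Varshamov and Hamming bounds for one and the same alphabet size.

The difficulty is that $d$ violates the triangle inequality. Spheres of radius $\delta n/2$ around the codewords are not disjoint, and a word may lie on exponentially many of them. The work is in bounding the size of their union from below.

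\section{Minimum Distance of Codes on Cycles and Other Graphs}

Fix an optimal $\beta$ in \eqref{eq:gamma}. Note that $\gamma>0$, that $\beta\le q$, and that a vertex with $\beta(v)>0$ has a neighbor.

\begin{proposition}\label{prop:vt}
If $G$ is vertex-transitive, then $\beta$ can be taken constant and $q^*=q/\alpha$.
\end{proposition}
\begin{proof}
Averaging over automorphisms makes $\beta$ constant, so $\gamma$ is the minimum of $|N(I)|/|I|$ over nonempty independent sets. A maximum independent set $J$ gives the ratio $q/\alpha-1$. For any independent $I$, the set $I\cup(J\setminus N(I))$ is independent, so $|J\cap(I\cup N(I))|\le|I|$. Averaging over the images of $J$ under automorphisms, as in \cite{AC}, gives $\frac\alpha q(|I|+|N(I)|)\le|I|$.
\end{proof}

The \emph{mass} of a word $x$ is $\prod_i\beta(x_i)$. For $A\subseteq V^m$, let $N^\times(A)$ be the set of words adjacent in every position to some word of $A$. If $I_1,\dots,I_m$ are independent sets, then
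\begin{equation}\label{eq:product}
|N^\times(A)|\ge\sum_{x\in A}\prod_i\beta(x_i)\qquad\text{for all }A\subseteq I_1\times\dots\times I_m.
\end{equation}
Indeed, by \eqref{eq:gamma} and the weighted form of Hall's theorem, each $v\in I_i$ can distribute the amount $\beta(v)$ among its neighbors so that no vertex receives more than $1$ in total. The product of these flows sends the mass of each $x\in A$ into $N^\times(A)$, and no word receives more than $1$.

\subsection{Fixed distance}

In this subsection and the next, $1\le w\le n/2$, $\tau\eqdef w/n$, and $\matc\subseteq V^n$ is a code with $d_{\min}(\matc)>2w$.

Let $x$ be at finite distance $m$ from $z$. Its \emph{support} relative to $z$ is the set of the $m$ positions where the two words differ. A \emph{box} at $z$ is a set $\prod_i\{z_i,\sigma_i\}$ with $\sigma\in V^n$. For uniformly random $\sigma$, the box contains $x$ with probability $q^{-m}$. If two words at finite distance from $z$ lie in the same box, their distance is the size of the symmetric difference of their supports. This gives a version of Johnson's bound \cite{Johnson}.

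\begin{lemma}\label{lem:johnson}
For $m\le2w$, at most $q^m\binom n{(m-w)_+}$ codewords are at distance $m$ from a given word $z$.
\end{lemma}
\begin{proof}
Some box at $z$ contains a fraction at least $q^{-m}$ of them. Two distinct ones in this box have supports meeting in fewer than $m-w$ positions. Hence no set of $(m-w)_+$ positions is contained in two of the supports.
\end{proof}

A \emph{flag} is a pair $(c,S)$ with $c\in\matc$ and $S$ a set of $w$ positions. Its mass is that of the restriction $c_S$. It \emph{covers} a word $y$ if $y_i\sim c_i$ for $i\in S$ and $y_i=c_i$ for $i\notin S$. The set $N_w(\matc)$ of covered words is the union of the spheres of radius $w$ around the codewords.

Fix an integer $1\le k\le w$. Call $(c,S)$ \emph{bad} if there is a codeword $c'$ with
\begin{equation}\label{eq:bad}
d(c_{S^c},c'_{S^c})\le w-k\qquad\text{and}\qquad|\{i\in S:c_i\sim c'_i\}|\ge k,
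\end{equation}
and \emph{good} otherwise.

Suppose that $(c,S)$ is good and covers a common word with $(c',S')$, and let $j=|S'\setminus S|$. The two codewords are at distance $j$ outside $S$, and they are adjacent in the $j$ positions of $S\setminus S'$. Therefore
\begin{equation}\label{eq:dichotomy}
|S'\setminus S|<k\qquad\text{or}\qquad|S'\cap S|<k.
\end{equation}

\begin{lemma}\label{lem:bad}
Each codeword belongs to at most $(5q)^{3w}\tau^k\binom nw$ bad flags.
\end{lemma}
\begin{proof}
Fix $c$, and let $S$ and $c'$ satisfy \eqref{eq:bad}. Put $A=\{i\in S:c_i\sim c_i'\}$, $a=|A|$ and $j=d(c_{S^c},c'_{S^c})$. Let $z$ agree with $c'$ on $S\setminus A$ and with $c$ elsewhere. Then $d(z,c')=a+j\le2w$.

There are at most $4^w$ choices for $(a,j)$, then $\binom n{w-a}$ for $S\setminus A$, and at most $q^w$ for $z$. By Lemma~\ref{lem:johnson} there are at most $q^{2w}\binom n{(a+j-w)_+}$ choices for $c'$. Finally, $A$ lies in the support of $c'$ relative to $z$, which leaves at most $4^w$ choices. These data determine $S$.

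We have $\binom nm\le(1+\tau)^n\tau^{-m}\le e^w\tau^{-m}$ for all $m$, and
\[
(w-a)+(a+j-w)_+=\max\{w-a,j\}\le w-k.
\]
So the number of bad $S$ is at most $(16e^2q^3)^w\tau^{k-w}$. It remains to use $16e^2<125$ and $\tau^{-w}\le\binom nw$.
\end{proof}

This already settles the case of fixed $w$, which shows where $\gamma$ comes from.

\begin{proposition}\label{prop:fixed}
If $G$ is vertex-transitive, $w$ is fixed and $n\to\infty$, then
\[
|\matc|\le\big(1+O(1/n)\big)\frac{q^n}{\binom nw(q/\alpha-1)^w}.
\]
\end{proposition}
\begin{proof}
Take $k=1$, so that a fraction $1-O(1/n)$ of the flags is good. Group the good flags according to $(S,c_{S^c})$. Flags with disjoint sets $S,S'$ cannot cover a common word, since their codewords would be at distance $2w$. So \eqref{eq:dichotomy} shows that different groups cover disjoint sets of words. Within a group, the letters used at any position of $S$ form an independent set, because the flags are good. By \eqref{eq:product}, each group covers at least $\gamma^w$ words per flag.
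\end{proof}

\subsection{Linearly growing distance}

When $w$ is proportional to $n$, Lemma~\ref{lem:bad} is useful only if $k$ is proportional to $w$. Supports may then be almost disjoint or almost equal, and we have to deal with both cases. Fix an integer $L\ge4$, assume $w\ge4qL^2$, and put
\[
k\eqdef\Big\lfloor\frac w{4qL^2}\Big\rfloor,\qquad\Lambda\eqdef q^{w/L}e^{wH_2(1/L)}\ \ge\ q^{w/L}\sum_{i\le w/L}\binom wi.
\]
We can afford to lose a bounded power of $\Lambda$, since $\frac1w\log\Lambda\to0$ as $L\to\infty$.

Almost disjoint supports are handled by Lov\'asz' umbrella argument \cite{Lovasz}, applied to truncated tensor products. The statement resembles Alon's bound on neighborly boxes \cite{Alon}, but here it matters that the bound does not depend on $n$.

\begin{lemma}\label{lem:umbrella}
Let $c^1,\dots,c^m$ be distinct codewords at distance $w$ from a word $y$. If their supports $S_1,\dots,S_m$ relative to $y$ pairwise meet in at most $k$ positions, then $m\le\Lambda$.
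\end{lemma}
\begin{proof}
For $a\ne b$, the words $c^a$ and $c^b$ differ somewhere in $S_a\cap S_b$, since otherwise their distance is at most $2w$. Let $\xi(v)$, $v\in V$, be the vertices of a regular simplex, scaled so that $1+\langle\xi(u),\xi(v)\rangle=q\,1\{u=v\}$. Define
\[
\psi_a=\bigoplus_{T\subseteq[n],\,|T|\le k}1\{T\subseteq S_a\}\bigotimes_{i\in T}\xi(c^a_i).
\]
For $a\ne b$, every subset of $S_a\cap S_b$ occurs in the direct sum, so
\[
\langle\psi_a,\psi_b\rangle=\prod_{i\in S_a\cap S_b}\big(1+\langle\xi(c^a_i),\xi(c^b_i)\rangle\big)=0.
\]
Also $\|\psi_a\|^2=\sum_{i\le k}\binom wi(q-1)^i\le\Lambda$, and the component of $\psi_a$ at $T=\emptyset$ is $1$. Bessel's inequality gives $m/\Lambda\le1$.
\end{proof}

For almost equal supports we need a robust form of \eqref{eq:product}.

\begin{lemma}\label{lem:robust}
Let $A\subseteq V^m$ with $m\le w$. Suppose that every word of $A$ has mass at least $B>0$, and that any two are adjacent in at most $k$ positions. Then $|N^\times(A)|\ge B|A|/(2\Lambda^2)$.
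\end{lemma}
\begin{proof}
Let $p_i$ be the distribution of the $i$-th letter of a uniformly random word of $A$. Taking two independent words shows that $\sum_i\sum_v\sum_{u\sim v}p_i(u)p_i(v)\le k$. The set
\[
I_i=\{v:\ p_i(v)>p_i(u)\text{ for all }u\sim v\}
\]
is independent, and each $v\notin I_i$ has a neighbor $u$ with $p_i(u)\ge p_i(v)$. Hence $\sum_i\sum_{v\notin I_i}p_i(v)^2\le k$, and by Cauchy--Schwarz
\[
\sum_i\sum_{v\notin I_i}p_i(v)\le\sqrt{qwk}\le\frac w{2L}.
\]
So at least half of the words $x\in A$ have $x_i\notin I_i$ in at most $w/L$ positions. At least $|A|/(2\Lambda)$ of these have the same exceptional positions and the same letters there. After deleting those positions, the words are distinct, have mass at least $B/\Lambda$, and lie in a product of independent sets. Apply \eqref{eq:product}, and put a fixed neighbor of the deleted letter in each deleted position.
\end{proof}

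Given a flag $(c,T)$, call a flag $(c',S')$ \emph{$r$-close} to it if $|S'\setminus T|\le r$ and $(c',S')$ covers some word that agrees with $c$ outside $T$.

\begin{lemma}\label{lem:local}
Let $\matb$ be a set of good flags of mass $B>0$, all $(w/L)$-close to $(c,T)$. Then $|\matb|\le\Lambda q^w$, and $\matb$ covers at least $B|\matb|/(2\Lambda^4)$ words that agree with $c$ outside $T$.
\end{lemma}
\begin{proof}
For $(c',S')\in\matb$, the word $c'_{T^c}$ is at finite distance from $c_{T^c}$, with support $S'\setminus T$. Hence there is $\matb'\subseteq\matb$ with $|\matb'|\ge|\matb|/\Lambda$ in which the set $U=S'\cap T$ is constant and all the $c'_{T^c}$ lie in one box at $c_{T^c}$. Outside $T$, any two of these codewords are at distance at most $2w$. So a flag of $\matb'$ is determined by $c'_T$, and $|\matb'|\le q^w$.

Split $\matb'$ into groups according to $c'_{T\setminus U}$. Within a group, the restrictions $c'_U$ are distinct and have mass at least $B/\Lambda$. Let $A$ be the set of these restrictions. If $(c',S')$ and $(c'',S'')$ are in the group, then $c'$ and $c''$ are at distance at most $w/L\le w-k$ outside $S'$. As $(c',S')$ is good, they are adjacent in fewer than $k$ positions of $U$. Lemma~\ref{lem:robust} gives $|N^\times(A)|\ge B|A|/(2\Lambda^3)$.

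Extend each word of $N^\times(A)$ by the letters of the group on $T\setminus U$ and by $c$ outside $T$. The resulting words are covered by the group, and different groups give different words.
\end{proof}

We now assemble these local estimates. The device of growing a ball until its growth slows down is standard in graph decomposition, see \cite{Awerbuch}.

\begin{proposition}\label{prop:volume}
There is $\tau_0=\tau_0(G,L)>0$ such that the following holds for $4qL^2\le w\le\tau_0n$. If every $c\in\matc$ satisfies $\sum_i\beta(c_i)\ge(1-1/L)\gamma n$, then
\begin{equation}\label{eq:volume}
|N_w(\matc)|\ge|\matc|\binom nw\gamma^w\cdot\frac{(1-2/L)^w}{4(w+1)^q\Lambda^7}.
\end{equation}
\end{proposition}
\begin{proof}
Choosing the elements of $S$ one at a time, we see that the flags of a codeword $c$ have total mass at least
\[
\frac1{w!}\Big(\sum_i\beta(c_i)-qw\Big)^w\ge\binom nw\gamma^w(1-2/L)^w,
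\]
provided $\tau_0\le\gamma/(qL)$. By Lemma~\ref{lem:bad}, the bad ones have total mass at most $q^w(5q)^{3w}\tau^k\binom nw$. Since $k\ge w/(8qL^2)$, this is at most half of the total if $\tau_0$ is small enough. The mass of a flag takes at most $(w+1)^q$ values. So there is a set $\matf_1$ of good flags, all of the same mass $B>0$, with
\begin{equation}\label{eq:F1}
B|\matf_1|\ge\frac{|\matc|\binom nw\gamma^w(1-2/L)^w}{2(w+1)^q}.
\end{equation}

We remove flags in stages $t=1,2,\dots$ until none is left. At stage $t$, pick $(c,T)$ in the remaining set $\matf_t$. For $0\le\ell\le L$, let $\matb_\ell$ consist of the flags of $\matf_t$ that are $\ell k$-close to $(c,T)$. These sets increase with $\ell$, and $\matb_0$ contains $(c,T)$. Since $Lk\le w/L$, Lemma~\ref{lem:local} gives $|\matb_L|\le\Lambda q^w$. Hence there is $\ell<L$ with
\[
|\matb_{\ell+1}|\le(\Lambda q^w)^{1/L}|\matb_\ell|\le\Lambda^2|\matb_\ell|.
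\]
Let $Y_t$ be the set of words that are covered by $\matb_\ell$ and agree with $c$ outside $T$, and put $\matf_{t+1}=\matf_t\setminus\matb_{\ell+1}$. By Lemma~\ref{lem:local}, $|Y_t|\ge B|\matb_{\ell+1}|/(2\Lambda^6)$. Summing over the stages,
\begin{equation}\label{eq:sumY}
\sum_t|Y_t|\ge\frac{B|\matf_1|}{2\Lambda^6}.
\end{equation}

We claim that a word $y$ lies in at most $\Lambda$ of the sets $Y_t$. For each $t$ with $y\in Y_t$, choose a flag covering $y$ from the set $\matb_\ell$ of that stage. Let $(c',S')$ and $(c'',S'')$ be chosen at stages $s<t$, and let $(c,T)$ and $\ell$ refer to stage $s$. Suppose that $|S''\setminus S'|<k$. Then $|S''\setminus T|\le(\ell+1)k$, and $y$ agrees with $c$ outside $T$. So $(c'',S'')$ would have been removed at stage $s$, a contradiction. Therefore $S'\neq S''$, so that $c'\ne c''$, and \eqref{eq:dichotomy} gives $|S'\cap S''|<k$. Lemma~\ref{lem:umbrella} proves the claim.

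Thus $\sum_t|Y_t|\le\Lambda|N_w(\matc)|$. Together with \eqref{eq:F1} and \eqref{eq:sumY}, this gives \eqref{eq:volume}.
\end{proof}

Our main result follows.

\begin{theorem}\label{th:main}
For every graph $G$ with $q$ vertices and at least one edge, as $\delta\to0$,
\[
R^*(G,\delta)\le\log q-H_{q^*(G)}(\delta/2)+o(\delta).
\]
\end{theorem}
\begin{proof}
Fix $L\ge4$, let $0<\delta\le\tau_0(G,L)$, and put $w=\lfloor\delta n/2\rfloor$. By Hoeffding's inequality, at most $q^n\exp(-2n\gamma^2/(qL)^2)$ words $c$ have $\sum_i\beta(c_i)<(1-1/L)\gamma n$. Apply Proposition~\ref{prop:volume} to the other codewords, and use $|N_w(\matc)|\le q^n$. This gives
\[
R^*(G,\delta)\le\log q-\min\Big\{\frac{2\gamma^2}{q^2L^2},\ H_{q^*}(\delta/2)-\frac\delta2\,\varepsilon_L\Big\},
\]
where $\varepsilon_L=7H_2(1/L)+\frac7L\log q-\log(1-2/L)$. For small $\delta$ the minimum is the second term. Since $\varepsilon_L\to0$ as $L\to\infty$, the theorem follows.
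\end{proof}

By Proposition~\ref{prop:vt} and $\alpha(C_q)=(q-1)/2$, this proves \eqref{eq:cycle}. For additive codes on cycles, the same lemmas give the alphabet size $3$.

\begin{proposition}\label{prop:additive}
Let $q\ge5$ be odd, and identify $C_q$ with $\mathbb Z/q\mathbb Z$. Subgroups $\matc$ of $C_q^n$ with $d_{\min}(\matc)>\delta n$ have asymptotic rate at most $\log q-H_3(\delta/2)+o(\delta)$.
\end{proposition}
\begin{proof}
Let $w=\lfloor\delta n/2\rfloor$, and consider the $2^w\binom nw$ vectors $v\in\{0,\pm1\}^n$ of weight $w$. If two of them, with supports $S$ and $S'$, are congruent modulo $\matc$, write $v-v'=2e+g$. Here $e$ is the restriction of $v$ to the positions where $v'=-v\ne0$, and $g\in\{0,\pm1\}^n$ has support $S\triangle S'$. Let $i$ and $2j$ be the weights of $e$ and $g$.

Discard $v$ if $(0,S)$ is bad, or if some $v'$ gives $j<k$ and $i\ge2k$. We count the vectors of the second kind. As $q$ is odd, $g$ determines the coset of $e$. Lemma~\ref{lem:johnson}, applied to this coset, leaves at most $q^w$ choices for $e$ once $g$ and $i$ are given. The vector $v$ is determined by $g$, $e$, the set $S\setminus S'$, and the $w-i-j$ nonzero entries that it shares with $v'$. So for given $i,j$ the count is at most
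\[
e^{O(w)}\binom n{2j}\binom n{w-i-j}\le e^{O(w)}\tau^{k-w}.
\]
With Lemma~\ref{lem:bad}, this shows that at least half of the vectors remain if $\tau$ is small in terms of $L$ and $q$.

Consider the remaining vectors in one coset. For two of them, the flags $(0,S)$ and $(v-v',S')$ both cover $v$, so \eqref{eq:dichotomy} applies. Given $v$, at most $\Lambda$ vectors $v'$ have $j<k$. Indeed, there are at most $\sum_{i<2k}\binom wi$ choices for $e$, and then at most $q^{2k}$ for $g$ by Lemma~\ref{lem:johnson}. A maximal subfamily whose supports pairwise meet in fewer than $k$ positions has at most $\Lambda$ members, by Lemma~\ref{lem:umbrella} applied to the coset and $y=0$. So the coset holds at most $\Lambda^2$ remaining vectors, and $q^n/|\matc|\ge2^w\binom nw/(2\Lambda^2)$. As $L$ is arbitrary, the claim follows.
\end{proof}

\subsection{On the limits of linear programming}

Write $\hat f(\omega)=\sum_zf(z)e^{2\pi i\langle\omega,z\rangle/q}$. Delsarte's bound \cite{Delsarte} on the size of a code in $C_q^n$ with $d_{\min}>\delta n$ is
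\begin{equation}\label{eq:LP}
\min\Big\{q^n\frac{f(0)}{\hat f(0)}:\ f(z)\le0\text{ if }d(z,0)>\delta n,\ \hat f\ge0,\ \hat f(0)>0\Big\}.
\end{equation}
Let $R_{D}(C_q,\delta)$ be the lower limit of $\frac1n\log$ of this minimum, and define $R_D(K_2,\delta)$ in the same way with $q=2$.

The bound \eqref{eq:DP} comes from one choice of $f$. Elias-type refinements such as those in \cite{Aaltonen,Dalai} use a positive semidefinite kernel on a subset of the space. Summing this kernel over all translates of the subset gives another choice of $f$, an observation usually credited to Rodemich. The next theorem limits all such choices.

\begin{theorem}\label{th:LP}
For odd $q$, as $\delta\to0$,
\begin{align*}
R_D(C_q,\delta)&\ge\log q-H_{q'}(\delta/2)-O(\delta^{6/5}),\\
R_D(K_2,\delta)&\ge\log2-H_2(\delta/2)-O(\delta^{6/5}).
\end{align*}
\end{theorem}

The binary rate is known exactly \cite{Salmon}. We include it because the same proof covers it.

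\begin{proof}
Let $Q=q'$ or $Q=2$ respectively, so that $Q\ge2$. Throughout, $\delta$ is small and $n$ is large in terms of $\delta$. Put $p=1-1/Q$ and $d=\lfloor\delta n\rfloor+1$, and let $\mu_n$ be the binomial distribution with parameters $n$ and $p$.

The Krawtchouk polynomials are given by $\sum_jK_j(x)s^j=(1-s)^x(1+(Q-1)s)^{n-x}$. They are orthogonal for $\mu_n$, with squared norms $K_j(0)=\binom nj(Q-1)^j$. The ratio $\kappa^n_j(x)=K_j(x)/K_j(0)$ is the mean of $(1-Q)^{-|J\cap X|}$ over subsets $J,X\subseteq[n]$ of sizes $j$ and $x$. In particular, it is symmetric in $j$ and $x$, and at most $1$ in absolute value. With $s=\frac{1-t/(Q-1)}{1+t}$, symmetry gives
\begin{equation}\label{eq:gen}
(Q-1)^j\sum_x\mu_n(x)\kappa_j^n(x)s^x=t^j(1+t)^{-n}.
\end{equation}

We will find numbers $F_0,\dots,F_n\le1$, with $F_j=1$ for $j<d$, such that $\nu(x)=\mu_n(x)\sum_jF_jK_j(x)$ satisfies
\begin{equation}\label{eq:nu}
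|\nu(x)|\le\Omega\,\mu_n(x)\ \text{ for all }x,\qquad\tfrac1n\log\Omega=H_Q(\delta/2)+O(\delta^{6/5}).
\end{equation}

\emph{Why this suffices.} Put $b=\mu_n+(1_0-\nu)/\Omega$. Then $b\ge0$ and $b(0)\ge1/\Omega$. By orthogonality,
\[
a_j\eqdef\sum_xb(x)\kappa_j^n(x)=1\{j=0\}+(1-F_j)/\Omega.
\]
Thus $a_0=1$, $a_j=0$ for $0<j<d$, and all $a_j\ge0$. Let $\chi(u)=\cos(\pi(q-1)u/q)$ on $C_q$, or $\chi(u)=(-1)^u$ in the binary case. All values of $\chi$ lie between $\chi(\pm1)=1/(1-Q)$ and $\chi(0)=1$. Define
\[
A(z)=\sum_xb(x)\binom nx^{-1}\sum_{|X|=x}\prod_{i\in X}\chi(z_i).
\]
If $d(z,0)=j<\infty$, then $A(z)=a_j$. Since $A$ is affine in each $\chi(z_i)$, all its values are convex combinations of the $a_j$, so $A\ge0$. Moreover, $A$ is a nonnegative combination of characters, with constant term $b(0)$. Hence every $f$ in \eqref{eq:LP} satisfies
\[
f(0)\ge\sum_zf(z)A(z)\ge b(0)\hat f(0),
\]
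and the minimum is at least $q^n/\Omega$.

\emph{Construction.} Put $n_0=\lfloor n/(2Q)\rfloor$, $n_1=\lfloor(Q-1)n_0\rfloor$, $r=d+\lceil\delta^{3/2}n\rceil$, and
\[
E(t)=(1+t)^{n_0}\Big(1-\frac t{Q-1}\Big)^{n_1},\qquad\Phi(t)=\sum_{j<d}\binom njt^j.
\]
Let $P=\sum_{j<r}P_jt^j$ be the truncation of the power series $\Phi/E$, and define the $F_j$ by
\[
P(t)E(t)=\sum_jF_j\binom njt^j.
\]
Then $F_j=1$ for $j<d$ and $F_j=0$ for $d\le j<r$.

To bound the other $F_j$, we use the submultiplicative norm $\|\sum u_jt^j\|_\rho=\sum|u_j|\rho^j$. The linear coefficient of $\log E$ lies in $[0,1]$, and the others are at most $n/4$ in absolute value. So $\|E^{\pm1}\|_\rho\le e^{(1+n\rho^2)/2}$ for $\rho\le1/2$.

Let $r\le j\le n/100$ and $\rho=3j/n$. The terms $\binom ni\rho^i$ grow by a factor of at least $e$ at each step up to $i=j$. Hence $\|\Phi\|_\rho\le\binom nj\rho^je^{d-j}$, and
\begin{equation}\label{eq:norm}
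\max\{\|P\|_\rho,\|PE\|_\rho\}\le\binom nj\rho^j\exp\Big(1+\frac{9j^2}n+d-j\Big)\le\binom nj\rho^j.
\end{equation}
The last inequality holds because the exponent is convex in $j$ and negative at both ends of the range. So $|F_j|\le1$ for these $j$.

Taking $j=r$ in \eqref{eq:norm} also gives $\|P\|_1\le\binom nr$. The coefficients of $E$ are bounded in absolute value by those of $(1+t)^{n_0+n_1}$. So for $j>n/100$,
\[
|F_j|\binom nj\le\binom nr\binom{n_0+n_1+r}j\le\binom nr\Big(\frac23\Big)^j\binom nj\le\binom nj.
\]

\emph{Proof of \eqref{eq:nu}.} Let $m=n-n_0-n_1=n/2+O(1)$. By \eqref{eq:gen},
\[
\sum_x\nu(x)s^x=(1+t)^{-n}P(t)E(t)=s^{n_1}(1+t)^{-m}P(t).
\]
Now use \eqref{eq:gen} with $m$ in place of $n$. It gives
\begin{equation}\label{eq:nuform}
\nu(x+n_1)=\mu_m(x)\sum_{j<r}P_j(Q-1)^j\kappa_j^m(x),\qquad0\le x\le m,
\end{equation}
and $\nu$ vanishes elsewhere. Write $x=(p+2u)m$, so that $x+n_1=(p+u)n+O(1)$. Let $D(u)$ be the binary relative entropy of $p+u$ with respect to $p$. Uniformly in $x$,
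\[
\mu_m(x)=e^{-nD(2u)/2+o(n)},\qquad\mu_n(x+n_1)=e^{-nD(u)+o(n)}.
\]

Suppose first that $|u|\ge\delta^{2/5}$. Since $D''\ge4$, we have $D(2u)/2-D(u)\ge2u^2$. Using $|\kappa_j^m|\le1$ in \eqref{eq:nuform},
\[
\frac{|\nu(x+n_1)|}{\mu_n(x+n_1)}\le Q^r\binom nre^{-2\delta^{4/5}n+o(n)}\le1.
\]

Suppose now that $|u|<\delta^{2/5}$, and let $\rho=3r/n$. The formula for the squared norms gives $\mu_m(x)\kappa_j^m(x)^2\le\binom mj^{-1}(Q-1)^{-j}$. Also,
\[
\binom mr\le\binom mj\binom m{r-j}\le\binom mj\rho^{2(j-r)}e^{n\rho^2}.
\]
Insert these in \eqref{eq:nuform} and use \eqref{eq:norm} with $j=r$. We get
\[
\frac{|\nu(x+n_1)|}{\mu_n(x+n_1)}\le\frac{\sqrt{\mu_m(x)}}{\mu_n(x+n_1)}\cdot e^{n\rho^2/2}(Q-1)^{r/2}\binom nr\binom mr^{-1/2}.
\]
The first factor has exponential rate $D(u)-D(2u)/4=O(|u|^3)=O(\delta^{6/5})$. The rest has rate
\[
\frac\delta2\log(Q-1)+\delta\log\frac e\delta-\frac\delta2\log\frac e{2\delta}+O(\delta^{6/5})=H_Q(\delta/2)+O(\delta^{6/5}).
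\]
This proves \eqref{eq:nu}.
\end{proof}

\begin{corollary}\label{cor:gap}
For odd $q\ge5$, as $\delta\to0$,
\[
R^*(C_q,\delta)\le\min\Big\{R_D(C_q,\delta),\ \log\frac q2+R_D(K_2,\delta)\Big\}-\frac\delta2\log\Big(\frac{q+1}{q-1}\cos\frac\pi q\Big)+o(\delta),
\]
and the last logarithm is positive.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{th:main} and~\ref{th:LP}. For $q\ge5$ we have $\cos\frac\pi q\ge1-\frac{\pi^2}{2q^2}>\frac{q-1}{q+1}$.
\end{proof}

\subsection{Achievability}

It remains to prove the lower bound in \eqref{eq:main}. For vertex-transitive graphs it is \eqref{eq:CDP}. For general graphs, \cite{CDP} proves it with the fractional chromatic number in place of $q^*$. We use the random construction of \cite[Prop.~1]{CDP}, with a different distribution on independent sets.

\begin{proposition}\label{prop:GV}
For $\delta\le1-1/q^*$ we have $R^*(G,\delta)\ge\log q-H_{q^*}(\delta)$.
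\end{proposition}
\begin{proof}
By duality in \eqref{eq:gamma}, there are weights $x_I\ge0$ on the independent sets with $\sum_Ix_I|N(I)|=q\gamma$ and $\sum_{I\ni v}x_I\ge1$ for all $v$. Moving weight to subsets, we may assume that all these inequalities are equalities. Put $X=\sum_Ix_I$.

Let $A=I_1\times\dots\times I_n$, where the $I_i$ are drawn independently with probabilities $x_I/X$. Each word lies in $A$ with probability $X^{-n}$. Let $p(y)$ be the probability that $y$ is within distance $\delta n$ of $A$. Then
\[
\sum_yp(y)=\Big(\frac qX\Big)^n\sum_{j\le\delta n}\binom nj\gamma^j\le\Big(\frac qX\Big)^ne^{nH_{q^*}(\delta)}.
\]

Draw independent copies $A_1,A_2,\dots$ of $A$. Keep a word $y$ if the first copy within distance $\delta n$ of $y$ contains $y$. Two kept words within distance $\delta n$ of each other have the same first copy. Distinct words of one copy are at infinite distance, so the two words are equal. The kept words therefore form a code with $d_{\min}>\delta n$. Its expected size is $\sum_yX^{-n}/p(y)$, which by convexity is at least $q^ne^{-nH_{q^*}(\delta)}$.
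\end{proof}

\section{Evaluation and discussion}

For small $\delta$, the bounds for $C_q$ can be compared by writing them as
\[
\log q-H_2(\delta/2)-\lambda\delta+o(\delta),
\]
so that a larger $\lambda$ is better. The first two rows of the table are upper limits on $\lambda$, from Theorem~\ref{th:LP}.
\[
\begin{array}{l|cccc}
 & q=5 & q=7 & q=9 & q\to\infty\\ \hline
\text{reduction \eqref{eq:binary} with the binary program} & 0 & 0 & 0 & 0\\
\text{any assignment in \eqref{eq:LP}} & 0.106 & 0.052 & 0.031 & \sim\pi^2/(4q^2)\\
\text{Theorem~\ref{th:main}} & 0.203 & 0.144 & 0.112 & \sim1/q\\
\text{additive codes (Proposition~\ref{prop:additive})} & 0.347 & 0.347 & 0.347 & 0.347
\end{array}
\]

The constant $\gamma$ in Proposition~\ref{prop:volume} cannot be increased for any vertex-transitive graph. Indeed, if $I$ is a maximum independent set, then $\matc=I^n$ has infinite minimum distance and $|N_w(\matc)|=|\matc|\binom nw\gamma^w$. So $q/\alpha$ is the largest alphabet size that a volume estimate valid for all codes can give.

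This does not show that Theorem~\ref{th:main} is tight. The gap between $\delta$ and $\delta/2$ in \eqref{eq:main} is open already for Hamming spaces. For odd cycles one has $R^*(C_q,\delta)\ge\log(q/3)+R^*(K_3,\delta)$ by \cite{CDP}. An alphabet size above $3$ in \eqref{eq:cycle} would therefore improve the ternary Hamming bound by a term linear in $\delta$. We reach the value $3$ only for additive codes, and we leave it open for general codes.

Finally, the improvement is asymptotic in $\delta$. The proof needs $\log(1/\delta)$ to be at least of order $L^2$, so the range in which it certifies a gain over \eqref{eq:LP} is extremely small. It gives no information near the Plotkin point.

\end{document}
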